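# Empirical Bayes and optimal temperatures for the Ising prior in image restoration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the restoration of a fixed binary image in Gaussian noise under the planar Ising prior, and determine what the choice of temperature can achieve. First we locate the maximum marginal likelihood estimator of the temperature and find the exact polynomial contraction rate of the empirical and hierarchical Bayes posteriors. Both are polynomially slower than the posterior at a well chosen deterministic temperature, even at a fixed noise level. Then we show that for weak signals no temperature gives a posterior contracting at the minimax rate, and that the marginal posterior mode tuned by the likelihood erases recoverable objects. Finally we show that the marginal posterior mode attains the minimax rate, with no logarithmic loss, at an explicit temperature slightly above the critical one.

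## 1. Introduction

In Bayesian image analysis, spatial coherence is commonly expressed through a Markov random field prior. For binary images the standard choice, since Geman and Geman [13] and Besag [3], is the Ising model. The image is then often estimated by its marginal posterior mode (hereafter MPM), see [20]. The prior has one hyper-parameter, the inverse temperature $\beta$. It can be fixed in advance, given a hyper-prior, or replaced by the maximum marginal likelihood estimator (hereafter MMLE).

How to choose $\beta$ has been discussed since these methods were introduced [3, 15, 7], and practice still differs. Some authors allow values above the critical point and others exclude them, see the review [5]. The theory we know of on estimating $\beta$ assumes that the image is itself drawn from a Gibbs distribution. In that setting the MMLE is consistent [6], and matching the parameters of the source is optimal for restoration [22]. For a fixed image, minimax theory is classical [19], and there are risk bounds for estimators penalising the length of the boundary or the total variation [11, 16]. We know of no corresponding rates for the Ising posterior, for its MPM, or for likelihood-based choices of $\beta$. For series and histogram priors, Rousseau and Szabó [23] proved under testing and entropy conditions that empirical and hierarchical Bayes posteriors attain the best rate available in the family of priors.

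In this paper we ask whether Ising restoration can be rate optimal, and whether the marginal likelihood finds the right temperature. The answer to the first question is yes for the MPM and, for weak signals, no for the posterior distribution. The answer to the second is no.

More precisely, consider an $N\times N$ image whose boundary has length of order $N$, with signal-to-noise ratio of order $N^{-a}$ per pixel. For $0<a<1$ we obtain the following worst-case orders for the number of misclassified pixels.

| Procedure | Error |
|---|---|
| Minimax estimator | $N^{1+a}\sqrt{\log N}$ |
| Ising posterior, best $\beta$ | $N^{\min(1+2a,\,2)}$, up to a factor $\log N$ |
| Ising posterior, empirical or hierarchical Bayes | $N^{\min(3/2+a,\,2)+o(1)}$ |
| MPM, empirical or hierarchical Bayes | at least $N^{\min(1+2a,\,2)}$ |
| MPM, $\beta$ slightly below the critical value | $N^{1+a}\sqrt{\log N}$ |

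The first three lines also hold at a fixed noise level, $a=0$. Thus the marginal likelihood selects a low temperature, and it misses a minimax estimator that lies in the high temperature phase of the same family.

Section 2 contains the results on the MMLE and on the posterior distributions. Section 3 gives two procedures that attain the minimax rate. The proofs are in Section 4, and two technical lemmas are proved in the Appendix.

### 1.1. Notation and setup

Let $\Lambda=\{1,\dots,N\}^2$. An image is an element $x\in\{-1,1\}^\Lambda$, extended by the background value $+1$ outside $\Lambda$. For $A\subset\mathbb Z^2$, let $\partial A$ be the set of nearest-neighbour edges with exactly one endpoint in $A$. We write $\partial x=\partial\{x=-1\}$, so that $|\partial x|\le4N^2$. The Hamming distance is denoted by $d$.

We observe
$$Y_u=\mu\theta_u+Z_u,\qquad u\in\Lambda,$$
where the $Z_u$ are independent standard normal variables. The signal strength $\mu=\mu_0N^{-a}$ is known, with $\mu_0>0$ and $0\le a<1$ fixed. The true image $\theta$, with object $I=\{\theta=-1\}$, belongs to
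$$\Theta_N=\{\theta:\ I\subset[N/4,3N/4]^2,\ |\partial\theta|\le2N\}.$$

For $\beta\in[0,\infty]$ the Ising prior and posterior are
$$\Pi_\beta(x)\propto e^{-2\beta|\partial x|},\qquad \Pi_\beta(x\mid Y)\propto\exp\Big(-2\beta|\partial x|+\mu\sum_uY_ux_u\Big).$$
Here $\Pi_\infty$ is the point mass at the blank image $x\equiv1$. The critical value is $\beta_c=\frac12\log(1+\sqrt2)$. The MPM of a posterior takes the value $-1$ at the pixels where $x_v=-1$ has posterior probability above $1/2$, and $+1$ elsewhere. We write $\hat\theta^\beta$ for the MPM of $\Pi_\beta(\cdot\mid Y)$.

The MMLE $\hat\beta$ is any maximiser of the marginal likelihood over $[0,\infty]$. The hierarchical method uses a fixed hyper-prior density $\tilde\pi$ on $[0,\infty)$ with $\tilde\pi(\beta)\ge\exp(-e^\beta)$ for all large $\beta$. This includes the gamma and half-normal densities. We use $\hat\Pi$ for either the empirical Bayes posterior $\Pi_{\hat\beta}(\cdot\mid Y)$ or the hierarchical posterior.

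The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on fixed parameters. Throughout, $N$ is large. "With high probability" means with $P_\theta$-probability tending to one, uniformly over the images under consideration.

## 2. Asymptotic behaviour of the MMLE and of the Ising posteriors

The benchmark is the minimax risk. Let $\varepsilon_N=N\sqrt{\log N}/\mu$.

**Proposition 2.1.** *We have $\inf_{\hat\theta}\sup_{\theta\in\Theta_N}E_\theta d(\hat\theta,\theta)\asymp\varepsilon_N$.*

A deterministic low temperature gives the following rate.

**Proposition 2.2.** *For $\beta=4\log N$,*
$$\sup_{\theta\in\Theta_N}E_\theta\Pi_\beta\big(d(x,\theta)\ge12N\log N/\mu^2\mid Y\big)\to0.$$

Both propositions follow from standard arguments, given in Section 4.5.

### 2.1. The MMLE and the empirical and hierarchical Bayes contraction rates

**Theorem 2.1.** *Let $0\le a<1/2$ and $\beta^*=\frac1{16}\log(N\mu^2)$.*

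*(i) For every $\theta\in\Theta_N$, in probability,*
$$\hat\Pi\big(d(x,\theta)\ge3N^{3/2}\sqrt{\log N}/\mu\big)\to0.$$

*(ii) Let $I$ be a centred square of side $\lfloor\kappa N\rfloor$, with $0<\kappa<1/2$ fixed. Then $\hat\beta/\beta^*\to1$ in probability, and the hierarchical posterior of $\beta/\beta^*$ concentrates at $1$. Moreover, for every $\delta>0$, in probability,*
$$\hat\Pi\big(d(x,\theta)\le N^{3/2-\delta}/\mu\big)\to0.$$

The proof is given in Section 4.2.

Up to factors $N^{o(1)}$, the proportion of pixels misclassified by a draw from $\hat\Pi$ is the square root of the proportion guaranteed by Proposition 2.2. So the oracle property established in [23] does not extend to Ising priors.

The reason is that the prior flips a proportion $p\approx e^{-8\beta}$ of isolated pixels. These flips cost $pN^2$ in loss, but only about $\mu^2p^2N^2$ in log marginal likelihood. The latter is balanced against the cost $2\beta|\partial\theta|$ of the boundary, which gives $\beta^*$.

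### 2.2. Lower bounds at all temperatures

Isolated flips need not affect the MPM. There is, however, a second obstruction, which affects both the MPM and the posterior. Given $\kappa_0>0$, call $\theta$ *thin* if $I\neq\emptyset$ and every column contains at most $\min(\kappa_0N,\mu^{-2})$ pixels of $I$.

**Theorem 2.2.** *Let $0<a<1$. There is $\kappa_0>0$ such that the following hold with high probability for thin $\theta\in\Theta_N$.*

*(i) $\displaystyle\sup_{\beta\in[0,\infty]}\Pi_\beta\big(d(x,\theta)\le|I|/2\mid Y\big)\le1/50$.*

*(ii) The estimator $\hat\theta^\beta$ is the blank image for every $\beta\ge3$. The MPM of $\hat\Pi$ is also the blank image.*

The proof is given in Section 4.3.

A horizontal strip can be thin and have $|I|\asymp N\min(N,\mu^{-2})$. Since (i) is uniform in $\beta$, no data-driven temperature and no hyper-prior gives a posterior that contracts faster than this. Hence Proposition 2.2 is sharp up to its logarithm when $0<a\le1/2$. When $a\ge1/2$, thin images include objects that cover a fixed proportion of the frame. These are erased completely, although $\varepsilon_N=o(N^2)$.

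## 3. Two procedures attaining the minimax rate

### 3.1. The marginal posterior mode near the critical point

**Theorem 3.1.** *Let $0<a<1$. Uniformly over $0\le\beta\le\beta_c-\mu/\log N$, with $\xi=(\beta_c-\beta)^{-1}$,*
$$N\xi+N^2e^{-C\mu^2\xi^2}\ \lesssim\ \sup_{\theta\in\Theta_N}E_\theta d(\hat\theta^\beta,\theta)\ \lesssim\ N\xi+N^2e^{-c\mu^2\xi^2}.$$

**Corollary 3.1.** *Let $0<a<1$. For every sufficiently large constant $A$, the MPM with*
$$\beta=\beta_c-\frac{\mu}{A\sqrt{\log N}}$$
*has maximal risk of order $\varepsilon_N$. Conversely, within the range of Theorem 3.1, a maximal risk $O(\varepsilon_N)$ requires $\beta_c-\beta\asymp\mu/\sqrt{\log N}$.*

The corollary is immediate from the theorem, which is proved in Section 4.4. The optimal $\beta$ depends only on $N$ and $\mu$. At this temperature the sign of the posterior mean behaves like a thresholded kernel smoother. The kernel is the two-point function of the prior, and the bandwidth is its correlation length.

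**Remark 3.1.** We do not determine the risk of the MPM for $\beta_c-\mu/\log N<\beta<3$. For the MPM of $\hat\Pi$ we prove only a lower bound. Theorem 2.2(i) covers all temperatures.

### 3.2. A prior that penalises corners

Higher-order interactions were advocated by Tjelmeland and Besag [24]. A single such interaction is enough to make the whole posterior optimal. Let $Q(x)$ be the number of $2\times2$ squares of $\mathbb Z^2$ that contain an odd number of minus pixels.

**Proposition 3.1.** *Under the prior $\Pi(x)\propto N^{-8Q(x)}$ there is a constant $C$ such that*
$$\sup_{\theta\in\Theta_N}E_\theta\Pi\big(d(x,\theta)\ge C\varepsilon_N\mid Y\big)\le e^{-\mu N}.$$

## 4. Proofs

We use the Griffiths, FKG and GHS inequalities freely, see [12].

### 4.1. Preliminary bounds

The likelihood ratio of $x$ to $\theta$ is
$$\rho(x)=\exp\Big(\mu\sum_uZ_u(x_u-\theta_u)-2\mu^2d(x,\theta)\Big),$$
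and $E_\theta\rho(x)=1$. Put $L(\beta,S)=\sum_{x\in S}\Pi_\beta(x)\rho(x)$, and write $L(\beta)$ when $S$ is the set of all images. Then $\hat\beta$ maximises $L$.

We locate $\hat\beta$ by the technique of [23]. A lower bound for $L$ at one point is compared with upper bounds obtained from tests and made uniform on a net.

If $|\beta-\beta'|\le N^{-2}/8$, then $\Pi_\beta\le e\Pi_{\beta'}$. The normalising constant of $\Pi_\beta$ lies between $1$ and $(1+e^{-2\beta})^{4N^2}$, so also $\Pi_\beta\le e\Pi_{N^3}$ for $\beta\ge N^3$. Let $\mathcal G$ be the set of multiples of $N^{-2}/8$ in $[0,N^3]$, and let $\beta'$ be the largest point of $\mathcal G$ not exceeding $\beta$. Then $|\mathcal G|\le9N^5$ and $L(\beta,S)\le eL(\beta',S)$. By Markov's inequality, for deterministic sets $S$ and $U\subset[0,\infty]$, with high probability
$$\sup_{\beta\in U}L(\beta,S)\le N^6\sup_{\beta\in U}\Pi_{\beta'}(S).\tag{4.1}$$

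For large $\beta^\circ$, integrating over $[\beta^\circ,\beta^\circ+N^{-2}/8]$ gives
$$\int L(\beta)\tilde\pi(\beta)\,d\beta\ge\frac{L(\beta^\circ)}{8eN^2}\exp(-e^{\beta^\circ+1}).\tag{4.2}$$

**Lemma 4.1.** *Consider a measure proportional to $\Pi_\beta(x)\exp(\sum_uh_ux_u)$. Suppose that $\beta\le b$, and that $|h_v|\le h_0$ on a set $V\subset\Lambda$. Put $m=|V|e^{-8b-2h_0}/2$. Then $\{d(x,\theta)\le m/2\}$ has measure at most $e^{-m/8}$.*

*Proof.* For $v\in V$, the conditional probability of $x_v\ne\theta_v$ given all other pixels is at least $(1+e^{8b+2h_0})^{-1}\ge m/|V|$. So $d(x,\theta)$ stochastically dominates a binomial variable with mean $m$, and Chernoff's bound applies. ∎

We apply Lemma 4.1 to the posterior with $V=\{v:|Z_v|\le1\}$ and $h_0=\mu_0(\mu_0+1)$. With high probability $|V|\ge N^2/2$. On that event, for every $b\ge0$ and a constant $c_0>0$,
$$\sup_{\beta\le b}\Pi_\beta\big(d(x,\theta)\le c_0N^2e^{-8b}\mid Y\big)\le\exp(-c_0N^2e^{-8b}/4).\tag{4.3}$$

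**Lemma 4.2.** *Let $D$ and $b\ge0$ be deterministic and possibly dependent on $N$.*

*(i) If $\mu D/N\to\infty$, then with high probability*
$$\sup_\beta L(\beta,\{d(x,\theta)\ge D\})\le N^6e^{-\mu^2D^2/(2N^2)}.$$

*(ii) If $\mu^2N^2e^{-16b}/\log N\to\infty$, then with high probability*
$$\sup_{\beta\le b}L(\beta)\le\exp(-c_1\mu^2N^2e^{-16b}),$$
*where $c_1>0$ depends only on $\mu_0$.*

*Proof.* Under $P_x$, the statistic $\sum_u\theta_uY_u$ is normal with mean $\mu(N^2-2d(x,\theta))$ and variance $N^2$. Let $T$ be the event that it is at least $\mu(N^2-D)$, and put $q=e^{-\mu^2D^2/(2N^2)}$. Then $P_\theta(T^c)\le q$. Also $E_\theta[1_T\rho(x)]=P_x(T)\le q$ whenever $d(x,\theta)\ge D$. Summing over $\mathcal G$ as in (4.1) proves (i).

For (ii), take $D=N^2e^{-8b}/4$. Use (i) on $\{d\ge D\}$. On its complement, use (4.1) and Lemma 4.1 with $h=0$. This gives
$$\sup_{\beta\le b}L(\beta)\le N^6\big(e^{-\mu^2N^2e^{-16b}/32}+e^{-N^2e^{-8b}/16}\big).$$
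Since $\mu\le\mu_0$, the claim follows. ∎

We also recall the Peierls argument. Let $\mathcal A$ be the family of non-empty connected subsets of $\Lambda$ whose complement in $\mathbb Z^2$ is connected. At most $n3^n$ sets $A\in\mathcal A$ contain a given pixel and have $|\partial A|=n$. If a finite set $A$ meets $r_1$ rows and $r_2$ columns, then $|\partial A|\ge2(r_1+r_2)$.

A *cluster* of $x$ is a connected component $\Gamma$ of $\{x=-1\}$. Its *hull* is the complement of the infinite component of $\mathbb Z^2\setminus\Gamma$. The hull belongs to $\mathcal A$, and each of its boundary edges joins $\Gamma$ to a plus pixel. Hence the boundaries of different hulls are disjoint subsets of $\partial x$.

For $A_1,\dots,A_k\in\mathcal A$ with disjoint boundaries, changing the sign of $x$ on $A_1\triangle\cdots\triangle A_k$ gives
$$\Pi_\beta(\partial A_i\subset\partial x\text{ for all }i)\le\prod_ie^{-2\beta|\partial A_i|}.\tag{4.4}$$

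Finally, partition $\mathbb Z^2$ into a grid of $b\times b$ blocks. For a finite set $A$, let $A_b$ be the union of the blocks in which $A$ occupies more than half of the pixels.

**Lemma 4.3.** *We have $|A\triangle A_b|\le4b|\partial A|$. At most $32|\partial A|/b$ pairs of adjacent blocks have exactly one member in $A_b$.*

The proof is in Appendix A.1.

### 4.2. Proof of Theorem 2.1

For $\beta^\circ=\log N$ we have
$$L(\beta^\circ)\ge\Pi_{\beta^\circ}(\theta)\ge e^{-4N\log N-4}.$$
By (4.2), the denominator of either posterior is therefore at least $e^{-4N\log N-O(N)}$. By Lemma 4.2(i) with $D=3N^{3/2}\sqrt{\log N}/\mu$, the numerator is at most $N^6e^{-4.5N\log N}$ with high probability. This proves (i).

For (ii), write $\ell=\lfloor\kappa N\rfloor$ and $s=|\partial\theta|=4\ell$. Note that $\beta^*\asymp\log N$. We proceed in three steps.

*Step 1: a lower bound at $\beta^*$.* We show that
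$$\log L(\beta^*)\ge-2\beta^*s-O_P(N).\tag{4.5}$$

Substitute $x=\theta y$, the pixelwise product, and use $|\partial(\theta y)|\le s+|\partial y|$. Let $\mathcal S$ be the set of images whose clusters all have at most $K$ pixels. Then $L(\beta^*)\ge e^{-2\beta^*s}J(\mu^2)$, where
$$J(t)=\sum_{y\in\mathcal S}\Pi_{\beta^*}(y)\prod_{u:\,y_u=-1}w_u(t),\qquad w_u(t)=e^{2\sqrt t\,Z'_u-2t},$$
and the $Z'_u=-\theta_uZ_u$ are independent standard normal variables.

The hull of a cluster with more than $K$ pixels has at least $4\sqrt K$ boundary edges. By (4.4) and $\beta^*\asymp\log N$, we can fix $K$ so large that $J(0)=\Pi_{\beta^*}(\mathcal S)\ge1/2$.

Let $p_u(t)$ be the probability of $y_u=-1$ under the normalised weights in $J(t)$. Gaussian integration by parts gives $E[Z'_up_u]=2\sqrt t\,E[p_u-p_u^2]$. Hence
$$\frac{d}{dt}E\log J(t)=\sum_uE\big[p_u(t)(Z'_u/\sqrt t-2)\big]=-2\sum_uE\,p_u(t)^2.$$

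Turning a cluster $\Gamma$ into plus pixels preserves $\mathcal S$ and removes $|\partial\Gamma|\ge4$ boundary edges. Therefore
$$p_u(t)\le e^{-8\beta^*}\sum_\Gamma\prod_{v\in\Gamma}w_v(t),$$
where the sum runs over the connected sets $\Gamma\subset\Lambda$ that contain $u$ and have at most $K$ pixels. The number of such sets is bounded, and $Ew_v(t)^2=e^{4t}$. So $Ep_u(t)^2\lesssim e^{-16\beta^*}$ for $t\le\mu^2$, and
$$E\log J(\mu^2)\ge-\log2-C\mu^2N^2e^{-16\beta^*}=-\log2-CN.$$
As a function of $Z'$, $\log J(\mu^2)$ is Lipschitz with constant $2\mu N$. Its variance is thus at most $4\mu^2N^2$, and (4.5) follows.

*Step 2: large values of $\beta$.* Fix $0<\epsilon<1/8$, and choose $K'$ with $\sum_{n\ge4}n3^ne^{-K'n}\le\epsilon$. For $\beta>K'$ put $\lambda=4(2\beta-K')/\ell$.

Every $A\in\mathcal A$ satisfies $|A\cap I|\le\ell\min(r_1,r_2)\le\ell|\partial A|/4$. Hence
$$e^{\lambda|A\cap I|}-1\le\lambda|A\cap I|\,e^{(2\beta-K')|\partial A|}.$$
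The number $X$ of minus pixels of $x$ in $I$ is at most the sum of $|A\cap I|$ over the hulls $A$ of $x$. Expand the product of the factors $1+(e^{\lambda|A\cap I|}-1)$ over these hulls, and apply (4.4). This gives
$$\sum_x\Pi_\beta(x)e^{\lambda X}\le\exp\Big(\sum_{A\in\mathcal A}e^{-2\beta|\partial A|}\big(e^{\lambda|A\cap I|}-1\big)\Big)\le e^{\epsilon\lambda\ell^2}.$$
If $d(x,\theta)\le\epsilon\ell^2$, then $X\ge(1-\epsilon)\ell^2$. Therefore
$$\Pi_\beta\big(d(x,\theta)\le\epsilon\ell^2\big)\le\exp\big(-(2\beta-K')(1-2\epsilon)s\big).$$

Combine this with (4.1), and use Lemma 4.2(i) with $D=\epsilon\ell^2$ for the remaining images. Since $(1+8\epsilon)(1-2\epsilon)\ge1+2\epsilon$, with high probability
$$\sup_{\beta\ge(1+8\epsilon)\beta^*}L(\beta)\le e^{-2(1+2\epsilon)\beta^*s+CN}+e^{-c\mu^2N^2}.\tag{4.6}$$

*Step 3: small values of $\beta$, and conclusion.* By Lemma 4.2(ii), with high probability
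$$\sup_{\beta\le(1-8\epsilon)\beta^*}L(\beta)\le\exp\big(-c_1N(N\mu^2)^{8\epsilon}\big).\tag{4.7}$$

Because $a<1/2$, the quantity $N\mu^2$ grows polynomially. So (4.5)–(4.7) show that, with high probability,
$$L(\beta)\le e^{-cN\log N}L(\beta^*)\quad\text{whenever }|\beta/\beta^*-1|\ge8\epsilon.$$
This locates $\hat\beta$. By (4.2) with $\beta^\circ=\beta^*$, it also locates the hierarchical posterior of $\beta$.

Finally apply (4.3) with $b=(1+8\epsilon)\beta^*$, for which
$$N^2e^{-8b}=N^{3/2}\mu^{-1}(N\mu^2)^{-4\epsilon}.$$
Taking $\epsilon<\delta/4$ completes the proof. ∎

### 4.3. Proof of Theorem 2.2

The posterior is an Ising model in the random field $\mu Z+\mu^2\theta$. We use the field-flipping form of the Peierls argument due to Ding and Zhuang [9], with coarse-graining as in Fisher, Fröhlich and Spencer [14].

For $z\in\mathbb R^\Lambda$, let $z^A$ be $z$ with its signs changed on $A\cap\Lambda$. Put
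$$F_\beta(z)=\log\sum_x\exp\Big(-2\beta|\partial x|+\mu\sum_uz_ux_u-\mu^2\sum_{u\in I}x_u\Big).$$

**Lemma 4.4.** *Let $a>0$. With high probability,*
$$F_\beta(Z^A)-F_\beta(Z)\le\beta|\partial A|/2\quad\text{for all }\beta\in[3,\infty)\text{ and all }A\subset\Lambda.$$

*Proof.* Condition on the noise outside $A\triangle A'$. Then $F_\beta(Z^A)-F_\beta(Z^{A'})$ is an odd function of the remaining variables, with Lipschitz constant at most $2\mu|A\triangle A'|^{1/2}$. By Gaussian concentration,
$$P\big(|F_\beta(Z^A)-F_\beta(Z^{A'})|>t\big)\le2\exp\Big(-\frac{t^2}{8\mu^2|A\triangle A'|}\Big).\tag{4.8}$$

Fix $n\in[4,4N^2]$, and consider all $A\subset\Lambda$ with $|\partial A|=n$. Let $j_n\lesssim\log N$ be the least integer with $2^{j_n}>32n$. By Lemma 4.3, the chain $A_1,A_2,A_4,\dots,A_{2^{j_n}}$ starts at $A$ and ends at $\emptyset$.

For $j<j_n$ put $k=32n/2^j\ge1$. A finite union of blocks is determined by its boundary pairs, and here each such pair contains a block that meets $\Lambda$. So $(A_{2^j},A_{2^{j+1}})$ takes at most $(4N^2+1)^{2k}$ values. Moreover,
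$$|A_{2^j}\triangle A_{2^{j+1}}|\le12\cdot2^jn=384n^2/k.$$

By (4.8), each corresponding increment of $F_\beta$ exceeds $n/j_n$ with probability at most $2\exp(-ckN^{2a}/\log^2N)$. Take a union bound over these pairs, over $j$ and $n$, and over $\beta\in\mathcal G$. With high probability,
$$F_\beta(Z^A)-F_\beta(Z)\le|\partial A|\quad\text{for all }A\subset\Lambda\text{ and }\beta\in\mathcal G.$$

For $3\le\beta\le N^3$ we have $|F_\beta-F_{\beta'}|\le1$. For non-empty $A$ the bound then becomes $|\partial A|+2\le\beta|\partial A|/2$. For $\beta>N^3$ it suffices that $|F_\beta(Z^A)-F_\beta(Z)|\le2\mu\sum_u|Z_u|$, which is at most $N^3$ with high probability. ∎

Work on the event of Lemma 4.4, and let $3\le\beta<\infty$. Let $\Pi'$ be the Ising measure whose log partition function is $F_\beta(Z)$. Its field $\mu Z-\mu^21_I$ is below the posterior field. By the FKG inequality,
$$\Pi_\beta(x_v=-1\mid Y)\le\Pi'(x_v=-1).$$

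Changing the sign of $x$ on $A\in\mathcal A$ gives
$$\Pi'(\partial A\subset\partial x)\le\exp\big(-2\beta|\partial A|+2\mu^2|A\cap I|+F_\beta(Z^A)-F_\beta(Z)\big).$$
The set $A$ meets at most $|\partial A|/2$ columns and $\theta$ is thin, so $2\mu^2|A\cap I|\le|\partial A|$. The right-hand side is thus at most $e^{-\beta|\partial A|}$. Summing over possible hulls gives
$$\Pi_\beta(x_v=-1\mid Y)\le\sum_{n\ge4}n3^ne^{-3n}<\frac1{100}\tag{4.9}$$
for all $v$ and all $\beta\ge3$. The case $\beta=\infty$ is trivial.

If $d(x,\theta)\le|I|/2$, then at least half of the pixels of $I$ are minus in $x$. So (4.9) and Markov's inequality prove (i) for $\beta\ge3$. For $\beta\le3$, use $|I|\le\kappa_0N^2$ and (4.3), with $\kappa_0\le c_0e^{-24}$.

The first assertion of (ii) also follows from (4.9). For the second, Lemma 4.2(ii) gives, with high probability,
$$\sup_{\beta\le3}L(\beta)\le e^{-c_2\mu^2N^2},\qquad c_2=c_1e^{-48}.$$
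Take $\kappa_0\le c_2/10$. By (4.4), there is a large constant $\beta^\circ$ such that $\Pi_{\beta^\circ}(x_v=-1)\le\kappa_0$ for all $v$. Jensen's inequality gives
$$\log L(\beta^\circ)\ge\sum_x\Pi_{\beta^\circ}(x)\log\rho(x)\ge-4\kappa_0\mu^2N^2-O_P(\mu N).$$

Since $\mu N$ grows polynomially, $\hat\beta>3$ with high probability. By (4.2), the hierarchical posterior mass of $[0,3]$ tends to zero. The conclusion follows from (4.9). ∎

### 4.4. Proof of Theorem 3.1

Let $\mathbb E$ denote expectation under the zero-field Ising measure on $\mathbb Z^2$ at $\beta<\beta_c$, with spins $\sigma$. Put $G(u)=\mathbb E[\sigma_0\sigma_u]$, and write $|u|$ for the supremum norm.

**Lemma 4.5.** *Uniformly in $0\le\beta<\beta_c$,*
$$G(u)\lesssim(1+|u|)^{-1/4}e^{-2|u|/\xi},\qquad\sum_{|u|\le\xi}G(u)\gtrsim\xi^{7/4}.$$

Appendix A.2 derives this from known results. We also use two correlation inequalities.

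* **Newman [21].** For a zero-field Ising ferromagnet, $\mathbb E[\sigma_{u_1}\cdots\sigma_{u_{2m}}]$ is at most the sum, over all pairings of $u_1,\dots,u_{2m}$, of the products of the two-point functions of the pairs.
* **Ding, Song and Sun [8, Theorem 1.1].** Let $\langle\cdot\rangle^\pm_{B,h}$ be the Ising expectation in a finite set $B$, with arbitrary field $h$ and plus or minus boundary condition. Then
$$\langle\sigma_v\rangle^+_{B,h}-\langle\sigma_v\rangle^-_{B,h}\le2\langle\sigma_v\rangle^+_{B,0}.$$

Fix $v\in\Lambda$, and let $B=\{u:|u-v|\le R\}$, where $R=\lceil K\xi\log N\rceil$ and $K$ is a large constant. Since $\mu\xi\le\log N$, we have $R=o(N)$. Outside $\Lambda$, define $Y_u=\mu+Z_u$ using additional independent noise. Put
$$S_v=\sum_{u\in B}G(u-v)Y_u,\qquad\chi=\sum_{|u|\le R}G(u),\qquad g^2=\sum_{|u|\le R}G(u)^2.$$
The variable $S_v$ is normal with variance $g^2\ge1$. By Lemma 4.5 and the Cauchy–Schwarz inequality, $\chi\asymp\xi^{7/4}$ and $g\asymp\xi^{3/4}$. The same orders hold for the untruncated sums.

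**Lemma 4.6.** *With probability at least $1-3N^{-4}$ the following hold. If $S_v>g$, then $\hat\theta^\beta_v=1$. If $B\subset\Lambda$ and $S_v<-g$, then $\hat\theta^\beta_v=-1$.*

*Proof.* We first localise the posterior mean $m_v$ of $x_v$. We then expand it in the noise, as is done for weak random fields in [4].

*Localisation.* Let $h=\mu Y$. By the FKG inequality, $m_v\ge\langle\sigma_v\rangle^-_{B,h}$. If $B\subset\Lambda$, then also $m_v\le\langle\sigma_v\rangle^+_{B,h}$. Define
$$W=\exp\Big(\sum_{u\in B}(h_u\sigma_u-\mu^2/2)\Big),\qquad\mathcal N=\mathbb E[\sigma_vW],\qquad\mathcal D=\mathbb E[W].$$
Conditioning on the spins outside $B$ shows that $\mathcal N/\mathcal D$ also lies between $\langle\sigma_v\rangle^-_{B,h}$ and $\langle\sigma_v\rangle^+_{B,h}$.

A plus boundary condition amounts to a field of at most $2\beta$ on the outermost sites of $B$. The inequality of [8], followed by the GHS and Griffiths inequalities, therefore gives
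$$\langle\sigma_v\rangle^+_{B,h}-\langle\sigma_v\rangle^-_{B,h}\le4\beta\sum_{|u|=R}G(u)\le N^{-7}\tag{4.10}$$
when $K$ is large enough.

*Expansion.* Put $M=\sum_{w\in B}\theta_w\sigma_w$. Expand $e^{\mu^2M}$ in powers of $M$, and the remaining factor of $W$ in Wick products of the noise. This gives $\mathcal N=\sum_{k,j\ge0}T_{k,j}$, where
$$T_{k,j}=\frac{\mu^{k+2j}}{k!\,j!}\sum_{u\in B^k}f_{k,j}(u)\,{:}Z_{u_1}\cdots Z_{u_k}{:},\qquad f_{k,j}(u)=\mathbb E[\sigma_v\sigma_{u_1}\cdots\sigma_{u_k}M^j].$$
By spin-flip symmetry, only the terms with $k+j=2m+1$ survive. Moreover $T_{1,0}+T_{0,1}=\mu S_v$, and
$$\|T_{k,j}\|_{L^2}=\frac{\mu^{k+2j}\|f_{k,j}\|_{\ell^2}}{\sqrt{k!}\,j!}.$$

Expand $M^j$ as a sum over $w_1,\dots,w_j\in B$, and use $|\theta_w|=1$. The Griffiths and Newman inequalities bound $|f_{k,j}|$ by a sum over the $(2m+1)!!$ pairings of $v,u_1,\dots,u_k,w_1,\dots,w_j$. For each pairing, the $\ell^2$ norm in the variables $u$ of the sum over the variables $w$ factorises over the pairs. Assigning a factor $\mu$ to each $u$ and $\mu^2$ to each $w$, the pairs contribute at most constant multiples of

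| $(v,u)$ | $(v,w)$ | $(u,u')$ | $(u,w)$ | $(w,w')$ |
|---|---|---|---|---|
| $\mu g$ | $\mu^2\chi$ | $\mu^2Rg$ | $\mu^3R\chi$ | $\mu^4R^2\chi$ |

We have $\mu\chi\lesssim g\log N$, $\mu R\lesssim\log^2N$ and $\mu g\lesssim\mu^{1/4}\log N$. So the pair containing $v$ contributes at most $C\mu g\log N$. Each of the other $m$ pairs contributes at most
$$\eta=C\mu^{1/4}\log^6N=o(1).$$

Since $((2m+1)!!)^2\le(2m+2)!$ and $k!\,j!\ge(2m+1)!/2^{2m+1}$, we obtain
$$\|T_{k,j}\|_{L^2}\lesssim\mu g\,(4\eta)^m\log N.$$
Take $p=20/a$. Gaussian hypercontractivity [17, Chapter 5] gives $\|T_{k,j}\|_{L^p}\le p^{k/2}\|T_{k,j}\|_{L^2}$. Summing over $m\ge1$ yields
$$\|\mathcal N-\mu S_v\|_{L^p}\lesssim\mu g\,\eta\log N.$$
By Markov's inequality, $|\mathcal N-\mu S_v|\le\mu g/2$ with probability at least $1-N^{-4}$.

Newman's inequality also gives
$$E_\theta\mathcal D=\mathbb E\,e^{\mu^2M}\le e^{C\mu^4R^2\chi}\le2.$$
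So $\mathcal D\le N^4$ with probability at least $1-2N^{-4}$.

On the intersection of these two events, (4.10) and $N^{-3}\le\mu g/2$ give $\mathcal Dm_v\ge\mu(S_v-g)$. If $B\subset\Lambda$, they also give $\mathcal Dm_v\le\mu(S_v+g)$. Since $\mathcal D>0$, the lemma follows. ∎

*Upper bound.* Call $v$ bad if
$$\sum_{|z|\le R}G(z)\,1\{\theta_{v+z}\ne\theta_v\}>\chi/4.$$
For each $z$, at most $2|z|\,|\partial\theta|$ pixels $v$ satisfy $\theta_{v+z}\ne\theta_v$. By Lemma 4.5, the number of bad pixels is at most
$$8\chi^{-1}|\partial\theta|\sum_z|z|G(z)\lesssim N\xi.$$

If $v$ is not bad, then $\theta_vE_\theta S_v\ge\mu\chi/2\ge c\mu\xi g$. Note also that $B\subset\Lambda$ whenever $\theta_v=-1$. Writing $\Phi$ for the standard normal distribution function, Lemma 4.6 gives
$$P_\theta(\hat\theta^\beta_v\ne\theta_v)\le\Phi(1-c\mu\xi)+3N^{-4}.$$
Summing over $v$ proves the upper bound.

*Lower bound.* First let $\theta$ be blank. For $v\in[N/4,3N/4]^2$, Lemma 4.6 shows that the probability of error is at least $\Phi(-1-\mu\chi/g)-3N^{-4}$. The maximal risk is therefore at least
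$$cN^2e^{-C\mu^2\xi^2}-3N^{-2}.$$
If $\xi$ is below a fixed constant, this already proves the claim.

Otherwise, let $I$ be a centred horizontal strip of length $\lfloor N/4\rfloor$ and width $r=\lfloor c'\xi\rfloor\ge1$. By Lemma 4.5, for $c'$ small enough,
$$\sum_{u\in I}G(u-v)\le Cr\xi^{3/4}\le\chi/2.$$
Thus $E_\theta S_v\ge0$ for every $v\in I$, and each such pixel is misclassified with probability at least $\Phi(-1)-3N^{-4}$. The maximal risk is therefore also at least $cN\xi$. Combining the two bounds completes the proof. ∎

### 4.5. Proofs of Propositions 2.1, 2.2 and 3.1

We use a fractional power of the posterior odds, as in Walker [25]. Consider a prior proportional to $e^{-H(x)}$ with $\sum_xe^{-H(x)/4}\le e^4$. For any image $x^*$,
$$\Pi(x\mid Y)\le\Big(e^{H(x^*)-H(x)}\frac{\rho(x)}{\rho(x^*)}\Big)^{1/4}.$$
A Gaussian calculation gives
$$E_\theta\Big(\frac{\rho(x)}{\rho(x^*)}\Big)^{1/4}=\exp\Big(\frac{\mu^2}8d(x,x^*)-\frac{\mu^2}2\big(d(x,\theta)-d(x^*,\theta)\big)\Big).$$
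By the triangle inequality,
$$E_\theta\Pi\big(d(x,\theta)\ge D\mid Y\big)\le\exp\Big(4+\tfrac14H(x^*)+\tfrac58\mu^2d(x^*,\theta)-\tfrac38\mu^2D\Big).\tag{4.11}$$

For Proposition 2.2, take $H(x)=8|\partial x|\log N$ and $x^*=\theta$. The summability condition holds because $(1+N^{-2})^{4N^2}\le e^4$. The exponent in (4.11) is at most $4-\frac12N\log N$.

For Proposition 3.1, take $H(x)=8Q(x)\log N$. An image is determined by its set of odd squares, for which there are $(N+1)^2$ possible positions. So the summability condition holds again.

Let $x^*$ have object $I_b$, with $b=\lceil\sqrt{\log N}/\mu\rceil$. This object lies in $\Lambda$ because $b=o(N)$. Each odd square of $x^*$ is centred at an endpoint of a block side that separates $I_b$ from its complement. By Lemma 4.3,
$$Q(x^*)\le128N/b,\qquad d(x^*,\theta)\le8Nb.$$
Both corresponding terms in (4.11) are $O(\mu^2\varepsilon_N)$. Taking $D=C\varepsilon_N$ with $C$ large proves Proposition 3.1.

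The loss of an MPM is at most twice the posterior expected loss. So Proposition 3.1 also gives the upper bound in Proposition 2.1.

For the lower bound, put
$$b=\Big\lfloor\frac{\sqrt{(1-a)\log N}}{4\mu}\Big\rfloor,\qquad k=\Big\lfloor\frac N{2b}\Big\rfloor.$$
The central square contains $k$ disjoint groups, each made of $m\ge N^{(1-a)/2}$ disjoint $b\times b$ blocks. Let $I$ consist of one uniformly chosen block from each group, independently across groups. Then $\theta\in\Theta_N$.

Within a group, the Kullback–Leibler divergence from each alternative to the blank image is $2\mu^2b^2\le\frac14\log m$. By Fano's inequality, any rule misidentifies the chosen block with probability at least $1/2$. Distinct alternatives are at distance $2b^2$, so each group contributes at least $b^2/2$ to the Bayes risk. The total is at least $kb^2/2\asymp\varepsilon_N$. ∎

## Appendix A. Proofs of the technical lemmas

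### A.1. Proof of Lemma 4.3

Let $T$ be a block or a union of two adjacent blocks, and let $e_T$ be the number of edges of $\partial A$ inside $T$. Join each point of $T\cap A$ to each point of $T\setminus A$ by a horizontal segment followed by a vertical one. Each such path uses an edge of $\partial A$, and each edge lies on at most $2b|T|$ paths. Hence $|T\cap A|\,|T\setminus A|\le2b|T|e_T$, which gives
$$\min(|T\cap A|,|T\setminus A|)\le4be_T.$$

Summing over blocks proves the first claim. If exactly one of two adjacent blocks lies in $A_b$, then the minimum for their union is at least $b^2/2$, so $e_T\ge b/8$. Each edge lies in at most four such unions, and the second claim follows. ∎

### A.2. Proof of Lemma 4.5

The case $\beta=0$ is trivial. For $0<\beta<\beta_c$, the exponential decay rate of $G(ne_1)$ is
$$\tau=-\log\tanh\beta-2\beta,$$
see [2, Theorem 2]. Thus $\tau\ge4/\xi$, and $\tau\asymp1/\xi$ for $\beta\ge\beta_c/2$. At $\beta_c$ the two-point function is of order $(1+|u|)^{-1/4}$ [10, Section 5.5]. By the Griffiths inequality, this is also an upper bound for $G$.

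We use two consequences of reflection positivity, see [1, Section 5]. The first is the Messager–Miracle-Solé inequality $G(u)\le G(|u|e_1)$. The second is that $G(ne_1)=\int t^n\,d\nu(t)$ for a positive measure $\nu$ on $[0,1]$. This measure must be supported in $[0,e^{-\tau}]$. With $n=|u|$ it follows that
$$G(u)\le e^{-\tau\lfloor n/2\rfloor}G(\lceil n/2\rceil e_1)\lesssim(1+n)^{-1/4}e^{-2n/\xi}.$$

For the lower bound we may assume that $\xi$ is large, since $G(0)=1$. In the random-cluster representation, $G(u)$ is the probability that $0$ and $u$ are connected.

At criticality, the probability of a connection from a point to distance $r$ is of order $r^{-1/8}$. Also, rectangles of fixed aspect ratio are crossed with probability bounded away from zero [10].

Theorems 1.3 and 1.4 of Duminil-Copin and Manolescu [18] compare these quantities with their values at $\beta$, at scales $r\le c/\tau$. The first probability changes by a bounded factor. The crossing probabilities change by at most $C(r\tau)^c$.

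Take $r$ to be a small constant multiple of $\xi$. By the FKG inequality, the annulus $\{r<|z|\le2r\}$ contains an open circuit around the origin with probability bounded away from zero. Let $|u|\le r$. If this circuit exists, and each of $0$ and $u$ is connected to distance $4r$ from itself, then $0$ is connected to $u$. A further use of the FKG inequality gives $G(u)\gtrsim r^{-1/4}$. Summing over $|u|\le r$ finishes the proof. ∎
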